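\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\defterm}[1]{\underline{\emph{#1}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\et}{\mathrel{\&}}

\title{Equational Spectra of Compact Absolute Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classes of compact absolute retracts that can be singled out by finitely many identities between continuous operations: they are the $\Sigma^1_1$ classes closed under countable products. We deduce that every contractible finite complex is characterized up to powers by finitely many identities. We also solve three problems of W.~Taylor on approximate satisfaction of identities.
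\end{abstract}

\section*{Introduction}

Many theorems of topology say that certain algebraic laws cannot hold continuously on a certain space. For example, a sphere of positive dimension has a continuous multiplication with a unit only in dimensions $1$, $3$ and $7$ \cite{Ad}. A space is called \emph{compatible} with a set $\Sigma$ of identities if it carries continuous operations that satisfy $\Sigma$. The general problem was posed by A.~D.~Wallace in 1955: ``Which spaces admit what structures?'' \cite[p.~96]{Wa}.

The systematic study of this problem for arbitrary identities is due to W.~Taylor. Using homotopy and cohomology \cite{T77,T00}, he showed that many spaces, among them the $2$-sphere, are compatible only with those sets of identities that are compatible with every space. Such methods cannot distinguish one contractible space from another. For contractible spaces the known results concern particular identities or particular spaces. Thus, G.~Bergman \cite{Be} constructed lattice structures on simplicial complexes, and Taylor \cite{T06} proved that compatibility with the real line is undecidable. The survey \cite{T14} restates Wallace's question for finite complexes and observes that compatibility seems to hold ``with no readily discernible pattern''. It asks, in particular, whether the complexes compatible with a fixed $\Sigma$ can be recognized by an algorithm \cite[\S9.4.6]{T14}.

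For finite discrete spaces the possible patterns are known. R.~McKenzie \cite{Mc} proved that the sets of sizes of finite models of finitely many identities are exactly the first-order spectra that contain $1$ and are closed under multiplication.

In this paper we obtain a description of the same kind for compact absolute retracts, and so for contractible finite complexes. Call the class of all compact metrizable spaces compatible with $\Sigma$ the \emph{spectrum} of $\Sigma$. The spectrum of a finite $\Sigma$ is closed under countable products, and it is $\Sigma^1_1$ in the sense of effective descriptive set theory. We prove that for absolute retracts there are no other restrictions (Theorem~\ref{spectra}).

For example, let $K$ be any contractible finite complex. Then there are finitely many identities that can be satisfied on the powers of $K$ and on no other compact Hausdorff space. Hence identities distinguish any two non-homeomorphic contractible complexes. We also find the exact complexity of Taylor's recognition problem: for a suitable finite $\Sigma$ it is $\Sigma^1_1$-complete, even on trees. Our description does not extend to non-contractible spaces (Remark~\ref{sphere}).

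The proof uses an intermediate language, in which one may speak about real numbers and closed relations and use all propositional connectives. In Section~\ref{specs} we translate this language into identities, at the price of admitting products. The switching operation used there is a continuous version of the device by which McKenzie eliminates connectives. The idea of forcing real arithmetic by identities comes from \cite{T06}; we implement it by means of the structure theorem for compact MV-algebras \cite{We,Ng}. In Sections~\ref{numbers} and~\ref{peano} we show that the intermediate language can define the standard natural numbers and a countable dense subset of the space. This allows the identities to describe the space on which they hold.

In the last section we consider identities that are satisfied only up to a small error. We show that on the interval they are able to define finite structures. This solves Problems 5, 7 and 8 of \cite{T15}.

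\section{Basic notions}

\begin{para}
All spaces are nonempty and Hausdorff. A \defterm{compactum} is a compact metrizable space, and $I=[0,1]$. Classes of spaces are assumed to be closed under homeomorphism. Finite and countable products include the empty product, which is a point. We do not distinguish a finite simplicial complex from its underlying space when no confusion can arise.
\end{para}

\begin{para}
Identities may contain operation symbols of any finite arity, including constants. We write $X\models\Sigma$ if these symbols can be interpreted by continuous operations on $X$ satisfying $\Sigma$. The \defterm{spectrum} $\Spec\Sigma$ is the class of all compacta $X$ with $X\models\Sigma$. Clearly, any product of spaces compatible with $\Sigma$ is compatible with $\Sigma$.
\end{para}

\begin{para}
An \defterm{absolute retract} is a compactum homeomorphic to a retract of the Hilbert cube. A \defterm{Peano continuum} is a compactum that is a continuous image of $I$. We use the following standard facts \cite{Bo}.
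\begin{enumerate}
\item A continuous map from a closed subset of a compactum into an absolute retract extends continuously to the whole compactum.
\item Contractible finite complexes and countable products of absolute retracts are absolute retracts.
\item An absolute retract is a Peano continuum. If it is not a point, it contains an arc.
\end{enumerate}
\end{para}

\begin{para}\label{codes}
Enumerate the dyadic rationals of $[0,1)$ by
\[
r_0=0,\qquad r_{2k}=r_k/2,\qquad r_{2k+1}=(r_k+1)/2.
\]
A \defterm{code} is a totally bounded pseudometric $c:\omega^2\to I$. It is a code \emph{of} any space homeomorphic to its metric completion $X_c$. A code is determined by its \defterm{diagram}
\[
D_c=\{(i,j,k): c(i,j)\le r_k\}.
\]
\end{para}

\begin{para}
A class $\cK$ of compacta is called $\Sigma^1_1$ if the set of diagrams of codes of its members is defined by a formula
\[
\exists R_1\dots\exists R_m\ \varphi(D,R_1,\dots,R_m),
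\]
where the $R_i$ range over relations on $\omega$ and $\varphi$ is arithmetical. It is called \defterm{analytic} if it has such a definition with a parameter $Z\subseteq\omega$. Finite complexes are coded by natural numbers, so one can also speak of $\Sigma^1_1$ sets of complexes.
\end{para}

\begin{proposition}\label{upper}\
\begin{enumerate}
\item $\Spec\Sigma$ is $\Sigma^1_1$ for finite $\Sigma$ and analytic for countable $\Sigma$.
\item The class of absolute retracts is $\Sigma^1_1$.
\item The spaces homeomorphic to a given compactum form an analytic class.
\item The spaces homeomorphic to members of a $\Sigma^1_1$ set of finite complexes form a $\Sigma^1_1$ class. The finite complexes in a $\Sigma^1_1$ class form a $\Sigma^1_1$ set.
\end{enumerate}
\end{proposition}

\begin{proof}
A continuous map $F:X_c^n\to X_{c'}$ is represented by any function $\alpha:\omega^{n+1}\to\omega$ such that $\alpha(\tup i,k)$ is within $2^{-k}$ of $F(\tup i)$. A function $\alpha$ represents some continuous map iff
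\[
c'(\alpha(\tup i,k),\alpha(\tup i,l))\le 2^{-k}+2^{-l}\quad\text{for all }\tup i,k,l
\]
and the limit is uniformly continuous in $\tup i$. This condition is arithmetical. So is the equality of two given compositions of represented maps, since it suffices to check it on the dense set of tuples from $\omega$.

Now (1) is obtained by existential quantification over the operations. For (2) we quantify over maps to and from the Hilbert cube whose composition is the identity of $X_c$. For (3) and (4) we quantify over pairs of mutually inverse maps, and note that a code of a finite complex can be computed from the complex.
\end{proof}

\section{Specifications and identities}\label{specs}

Identities are preserved by products, and therefore cannot express disjunctions or negations. The main result of this section shows how to compensate for this on absolute retracts.

\begin{para}
The \defterm{scalar operations} on $I$ are
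\[
0,\qquad s\oplus t=\min(1,s+t),\qquad t^\perp=1-t,\qquad h(t)=t/2.
\]
The following are terms in these operations:
\begin{gather*}
1=0^\perp,\qquad s\ominus t=(s^\perp\oplus t)^\perp,\qquad |s-t|=(s\ominus t)\oplus(t\ominus s),\\
\max(s,t)=(s\ominus t)\oplus t,\qquad \min(s,t)=s\ominus(s\ominus t).
\end{gather*}
We write $s\le t$ for $s\ominus t=0$.
\end{para}

\begin{para}
Consider a first-order language with two sorts, \emph{points} and \emph{scalars}. It contains the scalar operations and may contain other function and predicate symbols of any sorts. A \defterm{specification} is a finite or countable set of universal sentences of such a language.

A \defterm{realization} of a specification on a compact space $X$ is a model of it in which the points form $X$, the scalars form $I$ with the operations above, all functions are continuous and all predicates are closed sets.
\end{para}

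\begin{theorem}\label{compile}
For every finite (countable) specification $\sS$ there is a finite (countable) set $\Sigma$ of identities such that
\begin{enumerate}
\item every absolute retract on which $\sS$ has a realization is compatible with $\Sigma$;
\item every compact space compatible with $\Sigma$ is homeomorphic to a product of compact spaces on which $\sS$ has realizations.
\end{enumerate}
\end{theorem}

We need two auxiliary facts.

\begin{para}\label{mv}
MV-algebras are the algebras of signature $0,\oplus,{}^\perp$ that satisfy all identities of $I$ in this signature. They are defined by finitely many identities. We use the following theorem \cite[Theorem~2.2]{Ng} (see also \cite{We}): \emph{every compact Hausdorff topological MV-algebra is isomorphic, algebraically and topologically, to a product of copies of $I$ and of finite subalgebras $\{0,\frac1n,\dots,1\}$ of $I$.}

Let $\mathsf M$ consist of the MV-identities and the identity $t\ominus h(t)=h(t)$. In $I$ the equation $t\ominus y=y$ has the unique solution $y=t/2$. So in a compact model of $\mathsf M$ the operation $h$ halves each coordinate, and there are no finite factors. Thus \emph{every compact model of $\mathsf M$ is a power $I^J$ with coordinatewise operations.}
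\end{para}

\begin{para}
Consider a quasi-identity in the variables $\tup w$, with terms of either sort:
\begin{equation}\label{quasi}
\sigma_1=\tau_1\et\dots\et\sigma_n=\tau_n\ \longrightarrow\ \sigma=\tau.
\end{equation}
Its \defterm{equational form} is the pair of identities
\[
k(\tup w,\sigma_1,\dots,\sigma_n)=\sigma,\qquad k(\tup w,\tau_1,\dots,\tau_n)=\tau,
\]
where $k$ is a new function symbol.
\end{para}

\begin{proposition}\label{eqform}
The equational form implies \eqref{quasi}. Conversely, suppose that both sorts are absolute retracts, the operations are continuous and \eqref{quasi} holds. Then the equational form holds for some continuous $k$.
\end{proposition}

\begin{proof}
The first statement is obvious. For the second, consider the closed sets $\{(\tup w,\sigma_1(\tup w),\dots,\sigma_n(\tup w))\}$ and $\{(\tup w,\tau_1(\tup w),\dots,\tau_n(\tup w))\}$. Define $k$ to be $\sigma(\tup w)$ on the first and $\tau(\tup w)$ on the second. By \eqref{quasi} these definitions agree on the intersection. So $k$ is continuous on the union, and it extends to the whole product.
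\end{proof}

\begin{proof}[Proof of Theorem~\ref{compile}]
\emph{Step 1: elimination of connectives.} Introduce a scalar-valued symbol $e(x,y)$ of two point variables, with the axioms
\begin{equation}\label{e}
e(x,x)=0,\qquad e(x,y)=0\longrightarrow x=y.
\end{equation}
For each predicate $R$ introduce a scalar-valued symbol $f_R$. In $\sS$ replace $R(\tup\tau)$ by $f_R(\tup\tau)=0$, an equality $\sigma=\tau$ of points by $e(\sigma,\tau)=0$, and an equality of scalars by $|\sigma-\tau|=0$. Each axiom of $\sS$ becomes equivalent to a conjunction of clauses
\[
\sigma_1=0\et\dots\et\sigma_n=0\ \longrightarrow\ \tau_1=0\vee\dots\vee\tau_m=0 .
\]
Over $I$ such a clause is equivalent to the quasi-identity
\[
\max(0,\sigma_1,\dots,\sigma_n)=0\ \longrightarrow\ \min(1,\tau_1,\dots,\tau_m)=0.
\]
Replace all quasi-identities, including the one in \eqref{e}, by their equational forms, and add $\mathsf M$. We obtain a set $\sS_1$ of two-sorted identities.

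A realization of $\sS_1$ gives a realization of $\sS$ on the same space, $R$ being the zero set of $f_R$. Conversely, a realization of $\sS$ on an absolute retract gives one of $\sS_1$. Indeed, take for $e$ a metric bounded by $1$, take for $f_R$ a continuous function with zero set $R$, and apply Proposition~\ref{eqform}.

\emph{Step 2: the switch.} For scalars put
\[
q(b,s,t)=\max(\min(b,s),\min(b^\perp,t)).
\]
Introduce a point-valued symbol, also written $q(b,x,y)$, where $b$ is a scalar and $x,y$ are points. Consider the quasi-identities with premise $\min(b,b^\perp)=0$ and conclusions
\begin{gather}
q(b,x,x)=x,\label{q1}\\
f\bigl(q(b,w_1,w_1'),\dots,q(b,w_n,w_n')\bigr)=q\bigl(b,f(\tup w),f(\tup w')\bigr),\label{q2}
\end{gather}
where $f$ runs through the function symbols of $\sS_1$. Let $\sS_2$ consist of $\sS_1$ and the equational forms of these quasi-identities.

On an absolute retract there is a continuous $q$ with $q(1,x,y)=x$ and $q(0,x,y)=y$. In $I$ the premise means that $b\in\{0,1\}$, so the quasi-identities hold. By Proposition~\ref{eqform}, every realization of $\sS_1$ on an absolute retract extends to a realization of $\sS_2$.

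\emph{Step 3: decomposition.} Let $(X,E)$ be any model of $\sS_2$ with compact sorts and continuous operations, $E$ being the sort of scalars. We show that $X$ is a product of spaces on which $\sS_1$ has realizations.

By \ref{mv} we may assume that $E=I^J$. If $J=\varnothing$, then $X$ is a point by \eqref{e}. Otherwise, for $j\in J$ let $b_j\in E$ be the characteristic function of $\{j\}$. Define relations on scalars and on points by
\[
s\sim_jt\iff s_j=t_j,\qquad x\sim_jy\iff e(x,y)_j=0.
\]
Both are reflexive. Applying \eqref{q2} to $e$ and using \eqref{q1}, we get
\begin{equation}\label{switch}
e(q(b_j,x,y),y)=\min(b_j,e(x,y)),\qquad
e(q(b_j,x,y),x)=\min(b_j^\perp,e(y,x)).
\end{equation}
By the first equality and \eqref{e}, $x\sim_jy$ iff $q(b_j,x,y)=y$. The same equivalence is evident for scalars. Hence \eqref{q2} shows that every operation $f$ of $\sS_1$ preserves $\sim_j$: if $w_l\sim_jw_l'$ for all $l$, then $q(b_j,f(\tup w),f(\tup w'))=f(\tup w')$.

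In particular, $x\sim_jy$ implies $e(x,z)_j=e(y,z)_j$ for all $z$. Taking $z=x$ gives symmetry of $\sim_j$, and arbitrary $z$ gives transitivity. Thus $\sim_j$ is a congruence for the operations of $\sS_1$. It is closed, so $X_j=X/{\sim_j}$ is a compact Hausdorff space. The induced operations on $(X_j,I)$ are continuous, since a continuous surjection of compact Hausdorff spaces is a quotient map. They satisfy the identities $\sS_1$. So $\sS_1$ has a realization on $X_j$.

The canonical map $X\to\prod_jX_j$ is continuous, and it is injective by \eqref{e}. By \eqref{switch}, the image of $q(b_j,x,y)$ has the $j$-th coordinate of $x$ and all the other coordinates of $y$. Therefore any finitely many coordinates can be prescribed, and the image of $X$ is dense. By compactness the map is a homeomorphism.

\emph{Step 4: one sort.} Regard all symbols and variables of $\sS_2$ as belonging to one sort, and add a unary symbol $\pi$. In each identity of $\sS_2$ replace every scalar variable $t$ by $\pi(t)$ and every scalar-valued symbol $f$ by $\pi\circ f$. Let $\Sigma$ be the result.

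If a compact space $X$ is compatible with $\Sigma$, then $(X,\pi(X))$ is a compact model of $\sS_2$. So (2) follows from Steps 3 and 1.

Let $\sS$ have a realization on an absolute retract $X$. Then so has $\sS_2$. If $X$ is a point, then $X\models\Sigma$ trivially. Otherwise identify $I$ with an arc in $X$, and let $\pi$ be a retraction onto this arc. Extend each operation by applying $\pi$ to its scalar arguments. The resulting operations on $X$ satisfy $\Sigma$. This proves (1).
\end{proof}

\section{Natural numbers}\label{numbers}

A closed set that contains all the numbers $2^{-n}$ contains $0$. This simple fact serves as an infinitary rule of inference, and allows a specification to speak about the standard model of arithmetic.

\begin{para}\label{numerals}
Let $N$ be a predicate on scalars with the axioms
\[
N(1),\qquad N(u)\longleftrightarrow N(h(u)),\qquad N(u)\longrightarrow u=1\vee u\le h(1).
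\]
A scalar $u$ is called a \defterm{numeral} if $N(u)\et u\ne0$. This is a quantifier-free condition.

The axioms hold for $N=\{0\}\cup\{2^{-n}:n\in\omega\}$. Conversely, in any realization the numerals are exactly the numbers $2^{-n}$. Indeed, these are numerals by the first two axioms. If $u$ is a numeral, choose $n$ with $\frac12<2^nu\le1$. Then $N(2^nu)$ holds, and so $2^nu=1$.
\end{para}

\begin{para}\label{closure}
The \defterm{trace} of a set $R\subseteq I^l$ is the relation
\[
\{(n_1,\dots,n_l)\in\omega^l:(2^{-n_1},\dots,2^{-n_l})\in R\}.
\]
The numerals form a discrete space. Hence a set of tuples of numerals has the same trace as its closure. Similarly, let $B$ consist of pairs $(\tup u,t)$, where $\tup u$ is a tuple of numerals and $t\in I$. Then the section of the closure of $B$ over a tuple of numerals is the closure of the corresponding section of $B$.
\end{para}

\begin{proposition}\label{arith}
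Let $\varphi$ be an arithmetical sentence with additional predicate symbols $R_1,\dots,R_m$. There is a finite specification $\sS_\varphi$, involving only scalars and containing the axioms \ref{numerals}, with the following property. Relations on $\omega$ satisfy $\varphi$ iff they are the traces of $R_1,\dots,R_m$ in some realization of $\sS_\varphi$.
\end{proposition}

\begin{proof}
We may include the graphs of addition and multiplication among the $R_i$ and add their recursive definitions to $\varphi$. So assume that the only function symbols of $\varphi$ are zero and successor. Assume also that $\varphi$ is built with $\neg$, $\&$, $\exists$ from the variables $n_1,\dots,n_l$.

For each subformula $\psi$ take a predicate $T_\psi(\tup u)$, where $\tup u=(u_1,\dots,u_l)$. All the following axioms are restricted to numerals. For atomic $\psi$ we require $T_\psi(\tup u)$ to be equivalent to the formula obtained from $\psi$ by writing $u_i$ for $n_i$, $1$ for zero and $h$ for successor. Further, we require
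\[
T_{\neg\psi}\longleftrightarrow\neg T_\psi,\qquad
T_{\psi\&\chi}\longleftrightarrow T_\psi\et T_\chi,\qquad T_\varphi(\tup u).
\]
For $\theta=\exists n_i\,\psi$, let $\tup u[v]$ denote $\tup u$ with $v$ in the $i$-th place. We take one more predicate $W_\theta$ and require
\begin{gather*}
T_\psi(\tup u[v])\longrightarrow T_\theta(\tup u),\qquad W_\theta(\tup u,1),\\
W_\theta(\tup u,v)\et\neg T_\psi(\tup u[v])\longrightarrow W_\theta(\tup u,h(v)),\qquad
T_\theta(\tup u)\longrightarrow\neg W_\theta(\tup u,0).
\end{gather*}

Consider a realization. We check by induction that the trace of $T_\psi$ is the relation defined by $\psi$. The only thing to prove is that $T_\theta(\tup u)$ implies $T_\psi(\tup u[v])$ for some numeral $v$. If there is no such $v$, then $W_\theta(\tup u,2^{-n})$ holds for every $n$. Since $W_\theta$ is closed, $W_\theta(\tup u,0)$ holds, and so $T_\theta(\tup u)$ fails. Thus the traces satisfy $\varphi$.

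Conversely, suppose that some relations satisfy $\varphi$. Interpret $R_i$ and $T_\psi$ by the closures of the corresponding sets of tuples of numerals. Interpret $W_\theta$ by the closure of
\[
\{(\tup u,2^{-n}):\tup u\text{ consists of numerals and }\neg T_\psi(\tup u[2^{-k}])\text{ for all }k<n\}.
\]
If $T_\theta(\tup u)$ holds, the section of this set over $\tup u$ is finite, so its closure omits $0$. By \ref{closure} all the axioms hold.
\end{proof}

\section{Peano continua}\label{peano}

We now connect the numerals with the points of the space.

\begin{theorem}\label{define}
For every $\Sigma^1_1$ (analytic) class $\cK$ of Peano continua there is a finite (countable) specification that has a realization on a compact space $X$ iff $X\in\cK$.
\end{theorem}

The first task is to say by universal sentences that a curve fills the space.

\begin{para}\label{curve}
Take a point-valued symbol $p(t)$ and scalar-valued symbols $d(x,y)$, $m(x,t)$, $w(t)$. Here $x,y,z$ are points and $s,t$ are scalars. Let $\mathsf P$ be the specification
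\begin{gather*}
d(x,y)=0\longleftrightarrow x=y,\qquad d(x,y)=d(y,x),\qquad d(x,z)\le d(x,y)\oplus d(y,z),\\
w(0)=0,\qquad m(x,0)=d(x,p(0)),\qquad m(x,1)=0,
\end{gather*}
\begin{equation}\label{const}
m(x,s)\ne m(x,t)\ \longrightarrow\ d(x,p(s))\le m(x,s)\oplus w(|s-t|).
\end{equation}
\end{para}

\begin{proposition}\label{fill}
In every realization of $\mathsf P$ on a compact space $X$, the function $d$ is a metric inducing the topology of $X$, and $p(I)=X$. On every Peano continuum $\mathsf P$ has a realization.
\end{proposition}

\begin{proof}
A continuous metric on a compact space induces its topology. Suppose $x\notin p(I)$, and put $\delta=\min_td(x,p(t))>0$. Since $m(x,0)\ge\delta$ and $m(x,1)=0$, the set $C=\{s:m(x,s)=\delta/2\}$ is a nonempty proper closed subset of $I$. Let $s\in C$, and let $t$ be so close to $s$ that $w(|s-t|)<\delta/2$. Then the conclusion of \eqref{const} fails, so $t\in C$. Thus $C$ is also open, which is impossible.

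Conversely, let $d\le1$ be a metric on a Peano continuum and let $p$ be a continuous surjection onto it. Put
\[
m(x,t)=\min_{u\le t}d(x,p(u)),\qquad w(r)=\max_{|s-t|\le r}d(p(s),p(t)).
\]
These functions are continuous, and only \eqref{const} needs checking. If $m(x,s)\ne m(x,t)$, then the smaller of these numbers equals $d(x,p(u))$ for some $u$ between $s$ and $t$. Hence
\[
d(x,p(s))\le d(x,p(u))+w(|s-t|)\le m(x,s)+w(|s-t|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{define}]
Let $\cK$ be defined by $\exists\tup R\,\varphi(D,\tup R)$. Add to $\varphi$ the statement that two new predicates $P_0$ and $P_1$ are the graphs of $k\mapsto2k$ and $k\mapsto2k+1$. Our specification consists of $\sS_\varphi$, $\mathsf P$ and the following axioms for a new binary predicate $V$ on scalars. The variables $u,u',u''$ are restricted to numerals.
\begin{gather*}
V(1,0),\\
V(u,t)\et P_0(u,u')\longrightarrow V(u',h(t)),\\
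V(u,t)\et P_1(u,u')\longrightarrow V(u',h(t)\oplus h(1)),\\
V(u,t)\et V(u',t')\et V(u'',t'')\longrightarrow
\bigl(D(u,u',u'')\longleftrightarrow d(p(t),p(t'))\le t''\bigr).
\end{gather*}

Consider a realization on $X$. By Proposition~\ref{fill} the points $p(r_i)$ are dense in $X$, and
\begin{equation}\label{thecode}
c(i,j)=d(p(r_i),p(r_j))
\end{equation}
is a code of $X$. By induction on $k$, using the recursion in \ref{codes}, $V(2^{-k},r_k)$ holds for every $k$. The last axiom now says that the trace of $D$ is $D_c$. By Proposition~\ref{arith}, $\exists\tup R\,\varphi(D_c,\tup R)$ is true. So $X\in\cK$.

Conversely, let $X\in\cK$. Realize $\mathsf P$ on $X$ and define $c$ by \eqref{thecode}. By Proposition~\ref{arith} we can realize $\sS_\varphi$ so that the trace of $D$ is $D_c$. Let $V$ be the closure of $\{(2^{-k},r_k):k\in\omega\}$. By \ref{closure} its section over $2^{-k}$ is $\{r_k\}$, so the axioms for $V$ hold.

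If $\varphi$ has a parameter $Z\subseteq\omega$, treat $Z$ as one more predicate. For each $n$ add the axiom $Z(h^n(1))$ or its negation, according as $n\in Z$ or not.
\end{proof}

\section{Spectra of identities}

\begin{theorem}\label{main}
For every $\Sigma^1_1$ (analytic) class $\cK$ of absolute retracts there is a finite (countable) set $\Sigma$ of identities with the following property. A compact Hausdorff space is compatible with $\Sigma$ iff it is homeomorphic to a product of members of $\cK$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{compile} to the specification given by Theorem~\ref{define}. By \ref{compile}(1) the members of $\cK$ are compatible with $\Sigma$, and hence so are their products. By \ref{compile}(2) no other compact space is.
\end{proof}

\begin{theorem}\label{spectra}
For a class $\cK$ of absolute retracts the following are equivalent:
\begin{enumerate}
\item $\cK=\Spec\Sigma$ for some finite $\Sigma$;
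\item $\cK$ is the class of absolute retracts in $\Spec\Sigma$ for some finite $\Sigma$;
\item $\cK$ is $\Sigma^1_1$ and closed under countable products.
\end{enumerate}
The same is true with countable $\Sigma$ in (1) and (2) and analytic $\cK$ in (3).
\end{theorem}

\begin{proof}
$(1)\to(2)$ is trivial. $(2)\to(3)$ follows from Proposition~\ref{upper}, since spectra and the class of absolute retracts are closed under countable products. $(3)\to(1)$ follows from Theorem~\ref{main}, since a metrizable product has only countably many factors with more than one point.
\end{proof}

\begin{corollary}\label{rigid}\
\begin{enumerate}
\item For every contractible finite complex $K$ there is a finite set of identities that is compatible with the powers of $K$ and with no other compact space.
\item Contractible finite complexes that are compatible with the same finite sets of identities are homeomorphic.
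\item Let $X$ be an absolute retract and $Y$ a compact space. Then $Y$ is compatible with every set of identities compatible with $X$ iff $Y$ is homeomorphic to a power of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) and (3) follow from Theorem~\ref{main} and Proposition~\ref{upper}. In (2), each of the two complexes is a power of the other by (1). If one is a point, so is the other. Otherwise both exponents equal $1$, by comparison of dimensions.
\end{proof}

\begin{corollary}\label{complexes}
Let $\cC$ be a set of contractible finite complexes. Then $\cC$ is the set of all finite complexes compatible with some finite set of identities iff $\cC$ is $\Sigma^1_1$ and contains every complex homeomorphic to a finite product of its members.
\end{corollary}

\begin{proof}
Use Proposition~\ref{upper} and Theorem~\ref{main}. A product of infinitely many absolute retracts with more than one point contains a Hilbert cube, so it is not a finite complex.
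\end{proof}

Let $Y_n$, $n\ge3$, be the star consisting of $n$ segments with a common endpoint. The next statement answers the question in \cite[\S9.4.6]{T14}. Taylor points out there that simple topological properties of complexes can already be undecidable. Stars present no difficulty of that kind.

\begin{corollary}
The sets $\{n\ge3:Y_n\models\Sigma\}$, for finite $\Sigma$, are exactly the $\Sigma^1_1$ subsets of $\{3,4,\dots\}$. In particular, for some finite $\Sigma$ the set of finite complexes compatible with $\Sigma$ is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
These sets are $\Sigma^1_1$ by Proposition~\ref{upper}. Given a $\Sigma^1_1$ set $P$, apply Theorem~\ref{main} to the stars $Y_n$ with $n\in P$. A product of stars is one-dimensional only if it has exactly one factor, and different stars are not homeomorphic.
\end{proof}

\begin{remark}\label{sphere}
The restriction to absolute retracts cannot be dropped from Theorem~\ref{spectra}. By \cite{T00}, a spectrum that contains the $2$-sphere contains all compacta. So the countable powers of the $2$-sphere do not form a spectrum.
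\end{remark}

\section{Approximate identities and finite structures}

The method of Section~\ref{specs} does not apply to identities that hold only approximately, since a continuous operation can turn a small error into a large one. We use the connectedness of $I$ instead, to extract exact statements from approximate ones.

\begin{para}
Call a metric $\varrho$ on $I$ \defterm{admissible} if it induces the usual topology and has diameter $1$. Continuous operations on $I$ satisfy $\Sigma$ \defterm{within $\varepsilon$} if $\varrho(\sigma,\tau)\le\varepsilon$ for every identity $\sigma=\tau$ of $\Sigma$ and all values of the variables. Let $\lambda_\varrho(\Sigma)$ be the infimum of those $\varepsilon$ for which such operations exist. Following \cite{T15}, we write $\lambda(\Sigma)$ for this number in the case of the usual metric, and $\delta^-(\Sigma)$ for its infimum over all admissible metrics.
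\end{para}

\begin{theorem}\label{approx}
Let $\varphi$ be a first-order sentence that has a finite model, and let $n(\varphi)\le\infty$ be the supremum of the sizes of its finite models. One can effectively construct a finite set $\Sigma_\varphi$ of identities such that
\[
\lambda(\Sigma_\varphi)=\delta^-(\Sigma_\varphi)=\frac1{n(\varphi)+1}.
\]
\end{theorem}

\begin{para}\label{apart}
For tuples of terms $\tup\sigma$, $\tup\tau$ of the same length, let $\tup\sigma\mathrel{\#}\tup\tau$ denote the pair of identities
\[
k(\tup\sigma,u,v)=u,\qquad k(\tup\tau,u,v)=v,
\]
where the symbol $k$ and the variables $u,v$ are new. If they hold within $\varepsilon<\frac12$ for an admissible metric, then the ranges of $\tup\sigma$ and $\tup\tau$ are disjoint. Indeed, a common value would give $\varrho(u,v)\le2\varepsilon$ for all $u,v$. Conversely, if the ranges are disjoint, then by Tietze's theorem some continuous $k$ satisfies the identities exactly.
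\end{para}

\begin{para}\label{truth}
Take a ternary symbol $\Gamma$ and constants $o,i$. Put
\[
g_0(t)=\Gamma(t,o,o),\qquad g_1(t)=\Gamma(o,t,o),\qquad g(t)=\Gamma(o,o,t),
\]
and consider the identities
\begin{equation}\label{triod}
g_0(i)\mathrel{\#}g_1(t),\qquad g_1(i)\mathrel{\#}g_0(t),\qquad
g_0(i)\mathrel{\#}g(t),\qquad g_1(i)\mathrel{\#}g(t).
\end{equation}
The ranges $G_0,G_1,G$ of $g_0,g_1,g$ are closed intervals containing $z=\Gamma(o,o,o)$. Suppose that \eqref{triod} holds within $\varepsilon<\frac12$. Then $g_0(i)\in G_0\setminus G_1$ and $g_1(i)\in G_1\setminus G_0$, so these two points lie on opposite sides of $z$. The interval $G$ omits both. Therefore
\begin{equation}\label{cover}
G\subseteq G_0\cup G_1.
\end{equation}

The identities \eqref{triod} can be satisfied exactly, with
\begin{equation}\label{standard}
o=\tfrac12,\quad i=1,\quad g_0(t)=\min(\tfrac12,1-t),\quad g_1(t)=\max(\tfrac12,t),\quad g(t)=\tfrac14+\tfrac t2 .
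\end{equation}
These three functions agree at $o$, so $\Gamma$ exists by Tietze's theorem.
\end{para}

\begin{para}\label{delta}
Let $\Psi$ be a set of universal sentences in a one-sorted language with at least one constant. Replace equality by a new predicate $\equiv$, add the axioms saying that it is a congruence, and write all axioms as disjunctions of literals. Take also a new unary predicate $U$.

For every predicate $R$, including $\equiv$ and $U$, take an operation symbol $f_R$. For an atomic formula $\alpha=R(\tup\tau)$ let $[\alpha]$ be the term $g(f_R(\tup\tau))$. To \defterm{forbid} a list $\alpha_1^{e_1},\dots,\alpha_l^{e_l}$ of atomic formulas marked by $e_j\in\{0,1\}$ means to impose
\[
([\alpha_1],\dots,[\alpha_l])\mathrel{\#}(g_{e_1}(t_1),\dots,g_{e_l}(t_l)).
\]
Disjointness of the two ranges says that the conditions $[\alpha_j]\in G_{e_j}$ never hold simultaneously.

Let $\Delta(\Psi)$ consist of \eqref{triod} and the identities that forbid the following lists. We write $U(\tup x)^1$ for $U(x_1)^1,\dots,U(x_n)^1$.
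\begin{enumerate}
\item[(a)] $U(\tup x)^1,\ R(\tup x)^0,\ R(\tup x)^1$, for each predicate $R$ other than $U$.
\item[(b)] $U(\tup x)^1,\ U(F(\tup x))^0$, for each function symbol or constant $F$ of $\Psi$.
\item[(c)] For each axiom with variables $\tup x$: the list $U(\tup x)^1$, followed by the unnegated atoms of the axiom marked by $0$ and its negated atoms marked by $1$.
\end{enumerate}
\end{para}

\begin{proposition}\label{finite}\
\begin{enumerate}
\item If $\Delta(\Psi)$ is satisfied within $\varepsilon<\frac12$ for an admissible metric, then $\Psi$ has a finite model.
\item If $\Psi$ has a finite model, then $I\models\Delta(\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $A=\{x:[U(x)]\in G_1\}$ is compact. By (b) and \eqref{cover} it contains the constants of $\Psi$ and is closed under the functions of $\Psi$. For $\tup x\in A^n$ declare $R(\tup x)$ true iff $[R(\tup x)]\in G_1$. By (a) and \eqref{cover}, it is false iff $[R(\tup x)]\in G_0$. So each $R$ is clopen in $A^n$, and by (c) all the axioms hold in $A$. The classes of the congruence $\equiv$ are open in $A$, so there are finitely many of them. Thus $A/{\equiv}$ is a finite model of $\Psi$.

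(2) Let the model have universe $\{1,\dots,n\}$. Put $a_j=j/(n+1)$ and $A_j=[a_j-\gamma,a_j+\gamma]$, where $0<\gamma<1/(2n+2)$. Use \eqref{standard}. Choose $f_U$ so that $f_U\ge\frac12$ exactly on $A=\bigcup_jA_j$ and $f_U(a_j)=1$ for all $j$. On $A_{j_1}\times\dots\times A_{j_l}$ let $f_R$ be the truth value, $0$ or $1$, of $R(j_1,\dots,j_l)$, and let $F$ have the value $a_{F(j_1,\dots,j_l)}$. Extend these functions continuously in any way. None of the lists (a)--(c) is realized, so \ref{apart} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Take new symbols $<$, $\Max$, $a$ and $S$. Let $\Psi$ consist of a Skolem form of $\varphi$, the axioms of a linear order $<$ with least element $a$, and
\[
\Max(x)\longrightarrow\neg(x<y)\et Sx=x,\qquad
\neg\Max(x)\longrightarrow x<Sx\et\neg(x<y\et y<Sx).
\]
The finite models of $\Psi$ have the same sizes as those of $\varphi$. In a model with $n$ elements, $\Max$ holds exactly at $S^{n-1}a$.

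Take a new $5$-ary symbol $L$ and put $H(x,u,v)=L([U(x)],[\Max(x)],x,u,v)$. Let $\Sigma_\varphi$ consist of $\Delta(\Psi)$ and
\begin{equation}\label{chain}
H(a,u,v)=u,\qquad H(Sx,u,v)=H(x,u,v),\qquad L(g_1(t),g_1(t'),x,u,v)=v.
\end{equation}

\emph{Lower bound.} Suppose that $\Sigma_\varphi$ is satisfied within $\varepsilon$ for an admissible metric $\varrho$. We show that $\varepsilon\ge1/(n(\varphi)+1)$. Since $n(\varphi)\ge1$, we may assume $\varepsilon<\frac12$. Let $n\le n(\varphi)$ be the size of the model $A/{\equiv}$ from the proof of Proposition~\ref{finite}(1). For $x=S^{n-1}a$ both $[U(x)]$ and $[\Max(x)]$ lie in $G_1$, the range of $g_1$. Hence by \eqref{chain} consecutive members of the sequence
\[
u,\quad H(a,u,v),\quad H(Sa,u,v),\quad\dots,\quad H(S^{n-1}a,u,v),\quad v
\]
are at distance at most $\varepsilon$. Choosing $u,v$ with $\varrho(u,v)=1$, we get $1\le(n+1)\varepsilon$.

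\emph{Upper bound.} Let $\varphi$ have a model of size $n$. Expand it to a model of $\Psi$ on $\{1,\dots,n\}$ with the usual order, and satisfy $\Delta(\Psi)$ as in the proof of Proposition~\ref{finite}(2). Put $\varepsilon=1/(n+1)+\gamma$. On $A$ we have $|Sx-x|\le\varepsilon$. We choose the extension of $S$ so that this holds on $I$: extend $Sx-x$ with the same bound, add $x$, and truncate the result to $I$.

The curve $\{([U(x)],[\Max(x)],x):x\in I\}$ meets the box $G_1\times G_1\times I$ only where $x\in A_n$. So there is a continuous $\theta:I^3\to I$ such that $\theta(y,y',x)=x$ on the curve and $\theta(y,y',x)=\max(x,a_n-\gamma)$ on the box. Put
\[
L(y,y',x,u,v)=(1-\theta(y,y',x))\,u+\theta(y,y',x)\,v.
\]
Then $H(x,u,v)=(1-x)u+xv$. In the usual metric the errors in the three identities \eqref{chain} are at most $a_1$, $\varepsilon$ and $1-a_n+\gamma$, respectively. None of these exceeds $\varepsilon$. Since $\gamma$ is arbitrarily small, $\lambda(\Sigma_\varphi)\le1/(n+1)$. As $\delta^-\le\lambda$, the two bounds prove the theorem.
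\end{proof}

Taylor proved that for a fixed finite complex the finite sets of identities with $\lambda=0$ form a $\Pi^0_2$ set \cite[Corollary~40]{T15}, and asked whether this bound can be lowered (Problem~7). He also asked whether $\delta^-$ takes values other than $0$, $\frac12$ and $1$ (Problem~5). Finally, he asked whether the positivity of $\lambda$ on a deductively closed theory is always caused by the consequences of a finite part of it (Problem~8). The following corollary answers these questions in this order.

\begin{corollary}\
\begin{enumerate}
\item For the interval, the set of finite $\Sigma$ with $\lambda(\Sigma)=0$ is $\Pi^0_2$-complete.
\item For every $n\ge2$ there is a finite $\Sigma$ with $\delta^-(\Sigma)=1/n$.
\item There is a countable $\Sigma$ with $\lambda(\Sigma)\ge\frac12$ such that every finite set of its consequences is compatible with $I$.
\end{enumerate}
\end{corollary}

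\begin{proof}
(1) Trakhtenbrot's coding of computations \cite{Tr} assigns effectively to a Turing machine a sentence whose finite models are the tables of those initial parts of its run that end with an output. Let $\varphi$ be the disjunction of this sentence and $\forall x\forall y\,(x=y)$. Then $\lambda(\Sigma_\varphi)=0$ iff the machine produces output infinitely often. This property is $\Pi^0_2$-complete.

(2) Let $\varphi$ say that there are exactly $n-1$ elements.

(3) Let $\Psi$ say that infinitely many constants are pairwise distinct, and put $\Sigma=\Delta(\Psi)$. By Proposition~\ref{finite}(1), $\lambda(\Sigma)\ge\frac12$. Finitely many consequences of $\Sigma$ follow from $\Delta(\Psi_0)$, where $\Psi_0$ is the part of $\Psi$ concerning finitely many constants. They are compatible with $I$ by Proposition~\ref{finite}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. \textbf{72} (1960), 20--104.

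\bibitem{Be} G.~M.~Bergman, \emph{Simplicial complexes with lattice structures}, Algebr. Geom. Topol. \textbf{17} (2017), 439--486.

\bibitem{Bo} K.~Borsuk, \emph{Theory of retracts}, Monografie Matematyczne 44, PWN, Warsaw, 1967.

\bibitem{Mc} R.~McKenzie, \emph{On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model}, J. Symbolic Logic \textbf{40} (1975), 186--196.

\bibitem{Ng} J.~B.~Nganou, \emph{Stone MV-algebras and strongly complete MV-algebras}, arXiv:1502.02207.

\bibitem{T77} W.~Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. \textbf{29} (1977), 498--527.

\bibitem{T00} W.~Taylor, \emph{Spaces and equations}, Fund. Math. \textbf{164} (2000), 193--240.

\bibitem{T06} W.~Taylor, \emph{Equations on real intervals}, Algebra Universalis \textbf{55} (2006), 409--456.

\bibitem{T14} W.~Taylor, \emph{Classification of finite-dimensional compact topological algebras, preliminary report}, arXiv:1402.3734.

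\bibitem{T15} W.~Taylor, \emph{Approximate satisfaction of identities}, arXiv:1504.01165.

\bibitem{Tr} B.~A.~Trakhtenbrot, \emph{The impossibility of an algorithm for the decision problem for finite domains}, Dokl. Akad. Nauk SSSR \textbf{70} (1950), 569--572.

\bibitem{Wa} A.~D.~Wallace, \emph{The structure of topological semigroups}, Bull. Amer. Math. Soc. \textbf{61} (1955), 95--112.

\bibitem{We} H.~Weber, \emph{On topological MV-algebras}, Topology Appl. \textbf{159} (2012), 3392--3395.

\end{thebibliography}

\end{document}
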